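\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hm}{\mathsf{H}}
\newcommand{\Ch}{\mathsf{C}}
\newcommand{\Pers}{\mathsf{Pers}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ehat}{\hat{\mathcal{E}}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\FZZ}{\textsc{FastZigzag}}
\let\emptyset\varnothing

\title{A Short Proof for Fast Computation of Zigzag Persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zigzag persistence tracks the homology of a complex that both gains and loses
simplices. Dey and Hou showed that it reduces in linear time to the standard
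persistence of a filtration of the same length. Their proof carries the barcode
through two series of Mayer--Vietoris diamond switches. We give a direct proof.
Each cell of the converted filtration stands for one step of the input, and the
cells whose steps are still to come form a contiguous \emph{window}. Up to a shift
in dimension, the window has the homology of the current complex. A persistence
pair therefore contributes a bar exactly while one of its two cells is in the
window. The proof uses only column reduction and the long exact sequence of a
pair, treats all four types of intervals at once, and works over any field.
\end{abstract}

\section{Introduction}

Standard persistence~\cite{ELZ,ZC} summarizes the homology of a growing complex by
a barcode. Zigzag persistence~\cite{CdS} does the same for a complex that may also
shrink. The \FZZ{} algorithm of Dey and Hou~\cite{DH} shows that the second problem
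is no harder than the first. It rewrites a zigzag filtration $\Fcal$ of length $m$
as a non-zigzag filtration $\Ehat$ of length $m$, calls any algorithm for standard
persistence, and translates the intervals back, with $O(m)$ overhead in total.

The algorithm is much shorter than its justification. The proof in~\cite{DH}
reorders $\Fcal$ into an up-down filtration by up to quadratically many switches,
crosses a Mayer--Vietoris pyramid~\cite{CdSM} to reach an extended persistence
filtration, and then passes to a cone. Each switch rests on the Diamond
Principle~\cite{CdS}, itself a theorem on the decomposition of zigzag modules, and
each type of interval has to be followed through the switches.

In this paper, we prove the same theorem, for the same algorithm, without
reordering anything. Label each cell of $\Ehat$ by the step of $\Fcal$ that produced
it. The labels first increase and then decrease, so the cells with label at least
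$i$ are consecutive. Our one observation is that these are precisely the cells that
complete the $i$-th complex of $\Fcal$, together with an extra vertex, to a cone.
Since a cone is contractible, they carry the homology of that complex one dimension
higher. The basis produced by column reduction of $\Ehat$ then displays the interval
decomposition of $\Fcal$. We need no diamonds, no up-down or extended filtration,
and not even the prior knowledge that zigzag modules decompose into intervals.

\subsection{Related works}

The theorem and the filtration $\Ehat$ are due to Dey and Hou~\cite{DH}, who also
note that corresponding intervals are delimited by the same two cells. Their
construction uses the coning of Cohen-Steiner et al.~\cite{CEH} and treats a
reinserted simplex as a new cell (see also~\cite{MMS}). Dey, Hou, and
Morozov~\cite{DHM25,DHM26} take the barcode correspondence from~\cite{DH} and
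recover representatives through a prism and its pyramid. We follow~\cite{DHM25} in
describing subcomplexes by the lifetimes of cells.

The related equivalence of levelset zigzag and extended persistence~\cite{CdSM} has
been explained by decomposing the whole pyramid~\cite{BBF,BEMP,BLO}, and as an
analogue of Happel's derived equivalences of quivers (see the survey~\cite{BBS}).
Usher~\cite{Usher} works on the chain level, as we do: he classifies cospans of
filtered complexes and finds the interlevel homology of each type of summand. These
theories give more than a barcode and take more to set up. Our
Proposition~\ref{prop:window} is a form of the Mayer--Vietoris relation behind all
of them.

The basis in Proposition~\ref{prop:basis} is classical~\cite{Bar,ELZ,ZC}. Le Peutrec
et al.~\cite{LNV} use it to describe the relative homology of two fixed sublevel
sets. Closest to our argument, de Silva et al.~\cite{dSMV} use it to compute the
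persistence of the pairs $(X_n,X_i)$ of a filtration, one summand at a time. The
proof of Proposition~\ref{prop:map} is their computation with both members of the
pair allowed to move. Our contribution is to recognize the input zigzag as such a
sequence of pairs; we have not found this proof of the reduction in the literature.

\section{Preliminaries}

\paragraph{Complexes and homology.}
We use finite $\Delta$-complexes~\cite{Hatcher}, written as sets of cells. Each cell
is an embedded simplex, but different cells may have the same vertices. For a new
vertex $\omega$, the \emph{cone}
$\omega\cdot L=\{\omega\}\cup L\cup\{\omega\cdot x\mid x\in L\}$ over a complex $L$
is a contractible $\Delta$-complex, also when $L=\emptyset$. Coefficients lie in an
arbitrary fixed field (in~\cite{DH} it is $\mathbb{Z}_2$). The relative chain complex
$\Ch(X,Y)=\Ch(X)/\Ch(Y)$ has the cells of $X\setminus Y$ as a basis.

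\paragraph{Zigzag filtration and barcode.}
As in~\cite{DH}, a \emph{simplex-wise zigzag filtration} of length $m$ is a sequence
of simplicial complexes
\[
\Fcal:\ \emptyset=K_0\leftrightarrow K_1\leftrightarrow\cdots\leftrightarrow
K_m=\emptyset
\]
in which \emph{step $i$}, the inclusion $K_i\leftrightarrow K_{i+1}$, adds or deletes
one simplex. There are $n=m/2$ steps of each kind. The \emph{interval module} over
$[b,d]$ consists of the field at indices $b,\dots,d$, joined by identity maps, and of
zero elsewhere. If $\Hm_p(\Fcal)$ is isomorphic to a direct sum of interval modules,
their intervals form the \emph{barcode} $\Pers_p(\Fcal)$, which is well defined by
the Krull--Schmidt theorem. We write $\Pers_*(\Fcal)$ for the barcodes in all
dimensions.

\paragraph{Standard persistence.}
All we need from persistence theory is the output of column reduction. We recall
the proof for completeness.

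\begin{proposition}[\cite{Bar,dSMV,ELZ,ZC}]\label{prop:basis}
Let $E_0\subset\cdots\subset E_m$ be complexes with $E_l=\{c_0,\dots,c_l\}$. There
are chains $e_0,\dots,e_m$ with $\dim e_l=\dim c_l$, and disjoint pairs of indices
$(j,k)$ with $j<k$, such that:
\begin{enumerate}
\item $e_0,\dots,e_l$ is a basis of $\Ch(E_l)$ for each $l$;
\item $\partial e_k=e_j$ for each pair $(j,k)$, and $\partial e_l=0$ for each
unpaired $l$.
\end{enumerate}
Hence the barcode of the filtration consists of $[j,k-1]$ in dimension $\dim c_j$ for
each pair $(j,k)$, and $[l,m]$ in dimension $\dim c_l$ for each unpaired $l$.
\end{proposition}

\begin{proof}
Start with $V_l=c_l$ and write $R_l=\partial V_l$. While two nonzero chains
$R_l,R_{l'}$ with $l<l'$ have the same last cell, cancel it in $R_{l'}$ by adding a
multiple of $V_l$ to $V_{l'}$. When this stops, $V_l$ still has last cell $c_l$, and
the nonzero $R_l$ have distinct last cells, so they are independent. Pair $j$ with
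$k$ if $R_k$ has last cell $c_j$. In that case $V_j$ is a combination of the cycle
$R_k$ and $V_0,\dots,V_{j-1}$. So $R_j$ is a combination of $R_0,\dots,R_{j-1}$, which
forces $R_j=0$. Thus the pairs are disjoint. Put $e_j=R_k$ for each pair $(j,k)$, and
$e_l=V_l$ for every $l$ that is not the first member of a pair.
\end{proof}

\section{Correctness of \FZZ{}}

\subsection{Overview}

Section~\ref{sec:conv} recalls the filtration $\Ehat$ and labels its cells. The proof
then has two steps:
\begin{enumerate}
\item The homology of $\Fcal$ is the shifted homology of a shrinking window of $\Ehat$
(Section~\ref{sec:window}).
\item Each persistence pair of $\Ehat$ contributes one interval to the homology of
the windows (Section~\ref{sec:map}).
\end{enumerate}
Section~\ref{sec:summary} accounts for the running time and states the theorem.

\subsection{Conversion to non-zigzag filtration}\label{sec:conv}

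For each addition of a simplex $\sigma$ in $\Fcal$, take a new copy $x$ of $\sigma$.
Let $\alpha(x)$ be the step of this addition and $\delta(x)$ the step of the next
deletion of $\sigma$. A proper face $\rho$ of $\sigma$ belongs to all of
$K_{\alpha(x)},\dots,K_{\delta(x)+1}$, so exactly one copy $y$ of $\rho$ satisfies
\begin{equation}\label{eqn:nest}
\alpha(y)<\alpha(x)<\delta(x)<\delta(y).
\end{equation}
Identify the face $\rho$ of $x$ with $y$. By uniqueness, the faces of $y$ are also
faces of $x$, so the $n$ copies form a $\Delta$-complex $\hat K$. We identify $K_i$
with the subcomplex $\{x\mid\alpha(x)<i\le\delta(x)\}$, which holds one copy of each
of its simplices. This respects the inclusions in $\Fcal$.

List the cells of the cone $\omega\cdot\hat K$ as follows, giving each $c_j$ with
$j\ge1$ a \emph{label} $t(j)$:
\begin{itemize}
\item $c_0=\omega$;
\item $c_1,\dots,c_n$ are the cells $x\in\hat K$ by increasing $\alpha(x)$, labeled
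$\alpha(x)$;
\item $c_{n+1},\dots,c_m$ are the cells $\omega\cdot x$ by decreasing $\delta(x)$,
labeled $\delta(x)$.
\end{itemize}
Each step of $\Fcal$ is the label of exactly one cell. By~\eqref{eqn:nest}, every cell
comes after its faces. So the sets $E_l=\{c_0,\dots,c_l\}$ form a cell-wise
non-zigzag filtration
\[
\Ehat:\ E_0\hookrightarrow E_1\hookrightarrow\cdots\hookrightarrow
E_m=\omega\cdot\hat K,
\]
which is the one constructed in~\cite{DH}.

\subsection{The zigzag as a shrinking window}\label{sec:window}

For $0\le i\le m$, let $u_i$ be the number of additions and $m-v_i$ the number of
deletions among steps $0,\dots,i-1$. The $i$-th \emph{window} is the chain complex
\[
W_i=\Ch(E_{v_i},E_{u_i}).
\]
By the order of the cells,
\begin{equation}\label{eqn:window}
u_i<j\le v_i\iff t(j)\ge i\qquad(1\le j\le m).
\end{equation}
An addition at step $i$ raises $u_i$ by one and gives a quotient map
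$W_i\to W_{i+1}$. A deletion lowers $v_i$ by one and gives an inclusion
$W_i\leftarrow W_{i+1}$. We obtain a zigzag of chain complexes
$\Wcal: W_0\leftrightarrow\cdots\leftrightarrow W_m$ whose arrows point the same way
as those of $\Fcal$.

\begin{proposition}\label{prop:window}
For every integer $p$, the zigzag modules $\Hm_{p+1}(\Wcal)$ and $\Hm_p(\Fcal)$ are
isomorphic.
\end{proposition}

\begin{proof}
The cells not yet deleted form a subcomplex $B_i=\{x\in\hat K\mid\delta(x)\ge i\}$,
by~\eqref{eqn:nest}. Since $E_{v_i}=\hat K\cup\omega\cdot B_i$ and
$E_{u_i}=\{x\mid\alpha(x)<i\}\cup\{\omega\}$, we have an inclusion of pairs
\[
(\omega\cdot B_i,\ K_i\cup\{\omega\})\ \subseteq\ (E_{v_i},E_{u_i}).
\]
In both pairs, the cells of the first complex outside the second are the $x$ with
$\alpha(x)\ge i$ and the $\omega\cdot x$ with $\delta(x)\ge i$. So the inclusion is an
isomorphism on relative chains, and
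\[
\Hm_{p+1}(W_i)\ \cong\ \Hm_{p+1}(\omega\cdot B_i,\ K_i\cup\{\omega\})
\ \xrightarrow{\ \partial\ }\ \tilde{\Hm}_p(K_i\cup\{\omega\})\ \cong\ \Hm_p(K_i).
\]
Here $\partial$ is the connecting map in the reduced long exact sequence of the pair.
It is an isomorphism because $\omega\cdot B_i$ is contractible. The last isomorphism
discards the isolated vertex $\omega$.

An addition leaves $B_i$ unchanged and a deletion shrinks it. Thus the pairs
$(\omega\cdot B_i,K_i\cup\{\omega\})$ are also joined by inclusions directed as in
$\Fcal$. All three isomorphisms are natural with respect to inclusions, so they
commute with the arrows of the zigzags.
\end{proof}

\subsection{Conversion of barcodes}\label{sec:map}

Apply Proposition~\ref{prop:basis} to $\Ehat$. As $E_m$ is contractible, exactly one
index is unpaired. It is $0$, because a nonzero multiple of a vertex is never a
boundary. So the pairs partition $\{1,\dots,m\}$, and $\Pers_*(\Ehat)$ consists of
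$[0,m]$ and one interval $[j,k-1]$ for each pair $(j,k)$.

\begin{proposition}\label{prop:map}
The following rule is a bijection from $\Pers_*(\Ehat)\setminus\{[0,m]\}$ to
$\Pers_*(\Fcal)$:
\begin{equation}\label{eqn:rule}
[j,k-1]\in\Pers_p(\Ehat)\quad\longmapsto\quad
\begin{cases}
[\,t(j)+1,\ t(k)\,]\in\Pers_p(\Fcal) & \text{if } t(j)<t(k),\\[2pt]
[\,t(k)+1,\ t(j)\,]\in\Pers_{p-1}(\Fcal) & \text{if } t(j)>t(k).
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:basis}(1) and~\eqref{eqn:window}, the classes of the $e_l$
with $t(l)\ge i$ form a basis of $W_i$. Each arrow of $\Wcal$ sends a basis element
$e_l$ to $e_l$ if that is in the target window, and to zero otherwise. For a pair
$(j,k)$ with $e_k$ in the window, $\partial e_k$ is $e_j$ if that is in the window too,
and zero otherwise (for then $j\le u_i$). Hence $\Wcal$ is the direct sum, over the
pairs $(j,k)$, of the zigzags of chain complexes spanned by $e_j$ and $e_k$.

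Such a summand has zero homology at index $i$ if the window contains both generators
or neither. It contains exactly one when
\[
\min\{t(j),t(k)\}<i\le\max\{t(j),t(k)\},
\]
and this is always the one with the larger label. So the homology of the summand is
the interval module over this range. It lies in dimension $\dim e_k=p+1$ if
$t(j)<t(k)$, and in dimension $\dim e_j=p$ otherwise. Proposition~\ref{prop:window}
lowers these dimensions by one.
\end{proof}

\begin{remark}\label{rmk:same}
Rule~\eqref{eqn:rule} is the rule that \FZZ{} applies. In~\cite{DH}, the cells are
called $\tau_0,\dots,\tau_{n-1}$ in order of addition and $\tau_n,\dots,\tau_{2n-1}$ in
order of deletion, so $c_j=\tau_{j-1}$ for $1\le j\le n$ and
$c_j=\omega\cdot\tau_{3n-j}$ for $j>n$. With this substitution, the two tables
in~\cite[Sections~3.2 and~3.3]{DH} send $[j,k-1]\in\Pers_p(\Ehat)$ to:
\begin{center}
\begin{tabular}{lllll}
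\toprule
Position & Labels & Type & Interval & Dim\\
\midrule
$k\le n$ & $t(j)<t(k)$ & closed-open & $[t(j)+1,t(k)]$ & $p$\\
$j\le n<k$ & $t(j)<t(k)$ & closed-closed & $[t(j)+1,t(k)]$ & $p$\\
$j\le n<k$ & $t(j)>t(k)$ & open-open & $[t(k)+1,t(j)]$ & $p-1$\\
$n<j$ & $t(j)>t(k)$ & open-closed & $[t(k)+1,t(j)]$ & $p-1$\\
\bottomrule
\end{tabular}
\end{center}
\end{remark}

For an example, let $\Fcal$ add vertices $a$ and $b$, add and delete the edge $ab$
twice (with copies $x$ and then $y$), and finally delete $a$ and $b$. The cells and
labels are:
\[
\begin{array}{c|cccccccc}
j & 1&2&3&4&5&6&7&8\\ \hline
c_j & a&b&x&y&\omega\cdot b&\omega\cdot a&\omega\cdot y&\omega\cdot x\\
t(j) & 0&1&2&4&7&6&5&3
\end{array}
\]
Column reduction finds the pairs $(2,3)$, $(1,5)$, $(4,8)$, $(6,7)$, one for each row
of the table above. They give the intervals $[2,2]$, $[1,7]$, $[4,4]$, $[6,6]$, all in
dimension $0$. Indeed, $K_1,\dots,K_7$ are nonempty, and only $K_2,K_4,K_6$ have a
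second component.

\subsection{Summary of the algorithm}\label{sec:summary}

\FZZ{} scans $\Fcal$ once, keeping a dictionary from each simplex to its latest copy.
At an addition, it writes the boundary column of the new copy by looking up the
facets. At a deletion, it pushes the current copy on a stack. It then pops the stack
and writes, for each $x$, the column $\partial(\omega\cdot x)=x-\omega\cdot\partial x$
(or $x-\omega$ if $x$ is a vertex). By~\eqref{eqn:nest}, the cones over the facets of
$x$ already have their indices. The labels are recorded along the way. Finally, it
computes $\Pers_*(\Ehat)$ by any method, drops $[0,m]$, and applies~\eqref{eqn:rule}.

Following the convention implicit in~\cite{DH}, we charge constant time for looking up
a simplex and its facets. (If the dimension is unbounded, a $p$-simplex costs $O(p+1)$
dictionary operations, in proportion to the size of its column.)

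\begin{theorem}[Dey and Hou~\cite{DH}]
Suppose that the barcode of a cell-wise non-zigzag filtration of length $m$ can be
computed in time $T(m)$. Then, for every simplex-wise zigzag filtration $\Fcal$ of
length $m$, \FZZ{} returns $\Pers_*(\Fcal)$ in time $T(m)+O(m)$.
\end{theorem}

\begin{proof}
The output is correct by Proposition~\ref{prop:map}. Writing the $m$ columns and labels
takes $O(m)$ time, computing $\Pers_*(\Ehat)$ takes $T(m)$, and each of the $m/2$
intervals is converted in constant time.
\end{proof}

\begin{remark}
The chains $e_l$ occur only in the proof. Rule~\eqref{eqn:rule} needs just the barcode
of $\Ehat$, so the algorithm for standard persistence remains a black box. In
particular, the algorithm of~\cite{MMS} gives matrix multiplication time.
\end{remark}

\section{Conclusions}

We have shown that the zigzag module of $\Fcal$ is already present in the converted
filtration, as the homology of a window that loses its first cell at each addition and
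its last cell at each deletion. The correctness of \FZZ{} follows by asking when a
persistence pair has exactly one cell in the window.

Because the isomorphism is explicit, the proof also gives representatives. Their
recovery was asked for in~\cite{DH} and achieved, with an efficient algorithm,
in~\cite{DHM25}. Let $l$ be the member of a pair with the larger label, and let $i$ lie
in the interval of that pair. Keep the terms of $e_l$ with label at least $i$, take the
boundary, and discard $\omega$. This is the map of Proposition~\ref{prop:window}
applied to $e_l$, so the resulting cycles in the complexes $K_i$ generate the interval
summand.

\end{document}
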